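\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{constrInternal}[theorem]{Construction}
\newenvironment{construction}[1]
 {\pushQED{\qed}\begin{constrInternal}[for Problem~\ref{#1}]}
 {\popQED\end{constrInternal}}

\newcommand{\fat}[1]{\textbf{#1}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\UU}{\mathsf{U}}
\newcommand{\RC}{\mathcal{RC}}
\newcommand{\pseudo}{\mathsf{Pseudo}}
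\newcommand{\AdjEquiv}{\mathsf{AdjEquiv}}
\newcommand{\Bicat}{\mathsf{Bicat}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\fin}[1]{\underline{#1}}
\newcommand{\dup}[2]{#1\langle #2\rangle}
\newcommand{\defeq}{:\equiv}
\newcommand{\vcomp}{\bullet}
\newcommand{\wl}{\vartriangleleft}
\newcommand{\wrr}{\vartriangleright}

\title{Rezk Completions for Bicategories\\ and Finitary Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a Rezk completion for every bicategory in univalent foundations, and we prove its universal property.
Ahrens, Frumin, Maggesi, Veltri, and Van der Weide obtained a completion for bicategories with univalent hom-categories, and left its universal property open.
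We prove both of their conjectures: local completions exist, and weak equivalences between univalent bicategories are biequivalences.

The proofs rest on two theorems about \emph{finitary structures} that do not depend on dimension.
One removes the axiom of choice from proofs of invariance under weak equivalence.
The other gives a necessary and sufficient condition for Rezk completions to exist.
As a further application, we construct Rezk completions of $(n,1)$-categories, presented as semi-Segal types, for every fixed $n$.
\end{abstract}

\tableofcontents

\section{Introduction}

In univalent foundations, two objects of a category can be compared by an identification or by an isomorphism.
The category is called univalent if these two notions agree.
Many constructions do not preserve this property, and the \emph{Rezk completion} of Ahrens, Kapulkin, and Shulman \cite{AKS} restores it.
Their theorem has two parts: every category has a weak equivalence to a univalent one, and functors into univalent categories extend uniquely along weak equivalences.

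For bicategories, Ahrens, Frumin, Maggesi, Veltri, and Van der Weide \cite{AFMVW} proved the first part under the assumption that the hom-categories are already univalent.
They conjectured that this assumption can be removed by a local completion, and that weak equivalences between univalent bicategories are biequivalences \cite[Section~5]{AFMVW}.
They listed the second part as an open question \cite[Section~11]{AFMVW}.
In this paper we settle all three problems, by a method that also applies in higher dimensions.

\subparagraph*{Univalent foundations}
We work in Martin-L\"of type theory with a cumulative hierarchy of univalent universes, propositional truncation, and judgmental $\eta$-rules for $\Pi$- and $\Sigma$-types.
Our notation is that of \cite{HoTT}.
We assume no choice, excluded middle, or resizing.
Further higher inductive types are used only in Proposition~\ref{prop:size}, to control universe levels.

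\subparagraph*{Motivation: extension without choice}
Classically, a pseudofunctor is extended along a weak equivalence $W:\A\to\B$ by choosing, for each object of $\B$, an equivalent object in the image of $W$.
For categories, this choice is avoided in \cite{AKS} by describing each value of the extension as the center of an explicit contractible type.
Such descriptions require more coherence data in each new dimension.
We look instead for a general reason why the classical argument suffices.

\subparagraph*{Technical contribution: finitary structures}
Each operation and each law of a bicategory or of a pseudofunctor mentions only finitely many objects, and finitely many choices can always be made when proving a proposition.
We call structures of this kind \emph{finitary}.
Our basic result is that a uniformly defined map between finitary structures is an equivalence on all types as soon as it is one on finite types (Theorem~\ref{thm:finite}).
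It requires no bound on truncation levels.

\subparagraph*{Main contributions}
We prove the following.
\begin{itemize}
\item Every bicategory $\B$ has a weak equivalence to a univalent bicategory $\RC(\B)$ (Construction~\ref{con:rezk}).
In the presence of graph quotients, $\RC(\B)$ lives in the same universe as $\B$.
\item For every weak equivalence $\A\to\B$ and every univalent $\CC$, precomposition $\pseudo(\B,\CC)\to\pseudo(\A,\CC)$ is an equivalence on the types of objects, 1-cells, and 2-cells (Theorem~\ref{thm:ump}).
This property characterizes both the weak equivalences and the univalent bicategories (Corollary~\ref{cor:char}).
\item Weak equivalences between univalent bicategories are biequivalences, and they are the same as identifications (Corollary~\ref{cor:biequiv}).
\item For a finitary signature with a finitary notion of equivalence, all structures have Rezk completions if and only if a condition on one-point extensions holds (Theorem~\ref{thm:completion}).
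The completion theorem of \cite{AFMVW} is one instance.
The Rezk completion of $(n,1)$-categories, for each fixed $n$, is another (Theorem~\ref{thm:segal}).
\end{itemize}
We also show that the analog of the third item fails for the general univalent structures of Ahrens, North, Shulman, and Tsementzis (Proposition~\ref{prop:counter}).
This answers a question left open in \cite[Section~1.5]{UP}.

\subparagraph*{Formalization}
The proofs below have not been checked by a proof assistant.
Signatures, arities, and the dimension $n$ belong to the metatheory.
Results that quantify over them are schemata, which give one proof in type theory for each instance.
The results about bicategories are ordinary internal statements.

\subparagraph*{Related work}
The Rezk completion has been extended to monoidal categories by Wullaert, Matthes, and Ahrens \cite{WMA}, to enriched categories by Van der Weide \cite{vdW}, and to elementary topoi by Wullaert and Van der Weide \cite{WvdW}.
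Wullaert \cite{Wullaert} studies it in 2-categories with a Yoneda structure, and Bocquet \cite{Bocquet} constructs strict versions for categories and for models of type theory.
These works do not complete the type of objects of a bicategory.
Our local completion follows the plan suggested in \cite{AFMVW}, and its one-object case is the construction of \cite{WMA}.
Hart and Milner \cite{HM} deloop coherent 2-groups with a higher inductive type, which corresponds to completing one-object bigroupoids.

Adjoining one point to a structure is the device by which indiscernibility is defined in \cite{HSIP,UP}.
A general completion operation is anticipated, but not constructed, in \cite[Remark~6.7]{UP}.
The closest relative of our choice-elimination theorem is Kraus's description of maps out of a propositional truncation as coherently constant maps \cite{KrausTrunc}.
Complete semi-Segal $n$-types were defined by Capriotti and Kraus \cite{CK}, following Harpaz \cite{Harpaz}.
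In classical homotopy theory, the completion of Segal spaces is due to Rezk \cite{Rezk}; our contribution is to carry it out inside type theory.

\section{Bicategories and Weak Equivalences}
\label{sec:prelim}

We begin with the results that we take from the literature.
Categories are not assumed to be univalent.
A functor is a \emph{weak equivalence} if it is fully faithful and merely essentially surjective.
Finite products of weak equivalences are weak equivalences.

\begin{proposition}[{\cite[Theorems 8.5, 8.4, and 6.17]{AKS}}]
\label{prop:aks}
\leavevmode
\begin{enumerate}
\item Every category has a weak equivalence to a univalent category.
\item If $H:A\to B$ is a weak equivalence and $C$ is univalent, then precomposition $[B,C]\to[A,C]$ is fully faithful and is an equivalence on the types of objects.
\item For univalent categories $C$ and $D$, the canonical map from $C=D$ to the type of adjoint equivalences from $C$ to $D$ is an equivalence.
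\end{enumerate}
\end{proposition}

We also use that $[B,C]$ is univalent whenever $C$ is \cite{AKS}.

We present bicategories by weak enrichment, which is equivalent to the unfolded definition \cite[Section~2]{AFMVW}.
Thus a bicategory $\B$ has a type $\B_0$ of objects, hom-categories $\B(a,b)$, identity 1-cells, composition functors, and natural isomorphisms $\lambda,\rho,\alpha$ satisfying the triangle and pentagon laws.
Composition $f\cdot g$ of 1-cells and $\theta\vcomp\gamma$ of 2-cells is written in diagrammatic order, and whiskering is written $\wl$ and $\wrr$.

A pseudofunctor $F$ consists of a map on objects, functors between hom-categories, invertible 2-cells $F_i:\id\Rightarrow F(\id)$, and natural isomorphisms $F_c:Ff\cdot Fg\Rightarrow F(f\cdot g)$.
These satisfy an associativity law and two unit laws.
A pseudotransformation $\tau:F\Rightarrow G$ consists of 1-cells $\tau_a:Fa\to Ga$ and invertible 2-cells $\tau(f):\tau_a\cdot Gf\Rightarrow Ff\cdot\tau_b$, natural in $f$.
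These satisfy a unit law and a composition law.
Together with modifications, they form a bicategory $\pseudo(\B,\CC)$.

A bicategory is \emph{locally univalent} if its hom-categories are univalent.
It is \emph{univalent} if moreover the canonical maps $(a=b)\to\AdjEquiv(a,b)$ are equivalences.

\begin{proposition}[{\cite[Sections 3 and 9.1]{AFMVW}}]
\label{prop:afmvw}
\leavevmode
\begin{enumerate}
\item In a locally univalent bicategory, the adjoint equivalence structures on a given 1-cell form a proposition.
\item For any bicategory $\B$ and any univalent $\CC$, the bicategory $\pseudo(\B,\CC)$ is univalent.
\end{enumerate}
\end{proposition}

We use some elementary facts whose usual proofs involve no choice \cite[Chapters 4, 6, and 11]{JY}.
A 1-cell with an inverse up to invertible 2-cells underlies an adjoint equivalence.
Such 1-cells are closed under composition and preserved by pseudofunctors, and composing with one is an equivalence of hom-categories.
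A pseudotransformation whose components are equipped with adjoint equivalence structures is an adjoint equivalence.
Each $W:\A\to\B$ induces a pseudofunctor $W^*:\pseudo(\B,\CC)\to\pseudo(\A,\CC)$ sending $G$ to $W\cdot G$.
Composition of pseudofunctors is associative and unital up to identifications that do not affect their action on cells, and we suppress these.

\begin{defi}
\label{def:weq}
A pseudofunctor $W:\A\to\B$ is
\begin{itemize}
\item a \fat{weak equivalence} if each functor $\A(a,a')\to\B(Wa,Wa')$ is a weak equivalence, and for each $b:\B_0$ there merely exist $a:\A_0$ and an adjoint equivalence $Wa\to b$;
\item a \fat{levelwise equivalence} if its actions on objects, 1-cells, and 2-cells are equivalences of types.
\end{itemize}
A \fat{Rezk completion} of $\A$ is a weak equivalence from $\A$ to a univalent bicategory.
\end{defi}

This is the more general of the two notions of weak equivalence discussed in \cite[Section~5]{AFMVW}.
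The two agree for locally univalent bicategories by \cite[Lemma~6.8]{AKS}.

\begin{lemma}
\label{lem:closure}
Let $F$, $G$, and $H$ be composable pseudofunctors.
\begin{enumerate}
\item If $G$ is a weak equivalence, then $F$ is one if and only if $F\cdot G$ is.
\item Levelwise equivalences are weak equivalences and are closed under composition.
If $F\cdot G$ and $G\cdot H$ are levelwise equivalences, then so is $F$.
\item If the codomain of a levelwise equivalence is univalent, then so is its domain.
\end{enumerate}
\end{lemma}
\begin{proof}
Along a weak equivalence, 1-cells merely lift up to isomorphism, and invertible 2-cells lift uniquely.
Hence it reflects isomorphism of 1-cells and mere equivalence of objects, and (1) follows.
For (2), apply the two-out-of-six property of equivalences of types on each level.
In (3), corresponding hom-categories are isomorphic, so the domain is locally univalent.
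The pseudofunctor preserves and reflects the property of being an adjoint equivalence.
By Proposition~\ref{prop:afmvw}(1), it therefore induces an equivalence from $\sum_b\AdjEquiv(a,b)$ to the corresponding contractible type of the codomain.
\end{proof}

For $w:X\to\B_0$, let $w^*\B$ be the bicategory with objects $X$ and hom-categories $\B(wx,wx')$.
Let $J_w:w^*\B\to\B$ be the pseudofunctor that is $w$ on objects and the identity on hom-categories.
The next lemma is a classical instance of transport of structure; compare \cite{Gurski}.

\begin{lemma}[Conjugation]
\label{lem:conj}
Let $u,v:Y\to\B_0$, and let $e_y:uy\to vy$ be adjoint equivalences with right adjoints $e_y^{-1}$.
There is a pseudofunctor $K:v^*\B\to u^*\B$ that is the identity on objects and acts on hom-categories by the equivalences
\[ Kf\defeq(e_y\cdot f)\cdot e_{y'}^{-1}. \]
Moreover, the $e_y$ are the components of a pseudotransformation $e:K\cdot J_u\Rightarrow J_v$.
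\end{lemma}
\begin{proof}
The counits give natural isomorphisms $e(f):e_y\cdot f\Rightarrow Kf\cdot e_{y'}$.
Read the unit and composition laws for $e$ as equations in the unknowns $K_i\wrr e$ and $K_c(f,g)\wrr e$.
Each unknown occurs once, and all other 2-cells in these equations are invertible and natural.
Since whiskering with $e$ is fully faithful, there are unique solutions $K_i$ and $K_c$, and they are invertible and natural.

To verify the associativity law for $K$, whisker both sides with $e$ and precompose with the invertible 2-cell
\[ e\cdot(f\cdot(g\cdot h))\Rightarrow(Kf\cdot(Kg\cdot Kh))\cdot e \]
pasted from $e(f)$, $e(g)$, and $e(h)$.
Apply the composition law twice on each side, and use naturality of $e(-)$ and coherence of the associators.
Both sides become $(e\wl\alpha)\vcomp e((f\cdot g)\cdot h)$.
In the same way, using the unit and composition laws once each, both sides of the left unit law become $(e\wl\lambda)\vcomp e(f)$, and both sides of the right unit law become $(e\wl\rho)\vcomp e(f)$.
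\end{proof}

\section{Finitary Structures}
\label{sec:finitary}

Informally, a finitary structure on a type $X$ is a record whose fields take finitely many arguments in $X$.
In the type of a field, these arguments may occur only as arguments of earlier fields.
In particular, that type cannot quantify over $X$ or mention the identity type of $X$.
It may depend on parameters from the ambient context.

For a numeral $k$, we write $[k]$ for the set $\{1,\dots,k\}$ of the metatheory, and $\fin k$ for the type with $k$ elements.

\begin{defi}
A \fat{finitary signature} $S$ is a finite list of \fat{fields} $s_1,\dots,s_m$.
We define signatures simultaneously with telescopes $S[k]$, which we also read as iterated $\Sigma$-types.
\begin{itemize}
\item The field $s_i$ has an \fat{arity} $k_i\geq1$ and a type $P_i$ in context $S_{<i}[k_i]$, where $S_{<i}$ is the list of preceding fields.
\item The telescope $S[k]$ has one variable $s_i(v)$ for each $i$ and each $v:[k_i]\to[k]$.
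Its type is $P_i$, with each variable $s_j(u)$ renamed to $s_j(v\circ u)$.
\end{itemize}
The type $S(X)$ of \fat{$S$-structures} on a type $X$ is the iterated $\Sigma$-type with components
\[ s_i:\prod_{x_1,\dots,x_{k_i}:X}P_i(s|x). \]
Here, for a tuple $x$ of elements of $X$, we write $s|x$ for the tuple of all values $s_j(x\circ u)$.
\end{defi}

A map $v:[l]\to[k]$ induces $v^*:S[k]\to S[l]$ by renaming.
A function $f:Y\to X$ induces a \emph{restriction} $f^*:S(X)\to S(Y)$ by precomposition.
Both operations are functorial up to judgmental equality.
By induction on the fields, evaluation is an equivalence $S(\fin k)\simeq S[k]$.

\begin{example}
\label{ex:bicat}
Fix a universe $\UU$.
The signature $\Bicat$ has a binary field whose type is the type of univalent categories in $\UU$.
Its other fields are the identities (arity 1), the composition functors (3), the unitors (2), the associators (4), the triangle law (3), and the pentagon law (5).
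Then $\Bicat(X)$ is the type of locally univalent bicategories with objects $X$ and hom-categories in $\UU$.
Restriction is the operation $w^*\B$ of Section~\ref{sec:prelim}.
\end{example}

\begin{defi}
Let $S$ and $T$ be finitary signatures, where the field $t_i$ of $T$ has arity $l_i$ and type $Q_i$.
By recursion on $T$, we define the type $\Tr(S,T)$ of \fat{translations} together with maps $\phi[k]:S[k]\to T[k]$ for each translation $\phi$.
A translation is a tuple of functions
\[ \phi_i:\prod_{\gamma:S[l_i]}Q_i\bigl(\phi_{<i}[l_i](\gamma)\bigr), \]
and the component $t_i(v)$ of $\phi[k](\gamma)$ is $\phi_i(v^*\gamma)$.
For any type $X$, we define $\phi_X:S(X)\to T(X)$ by $\phi_X(s)_i(x)\defeq\phi_i(s|x)$.
\end{defi}

These definitions are well-typed because the equations
\[ v^*(\phi[k](\gamma))\equiv\phi[l](v^*\gamma)
\qquad\text{and}\qquad
\phi_X(s)|x\equiv\phi[k](s|x) \]
hold in every component.
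The identity translation projects onto the variables $s_i(\id)$, and composition is given by $(\psi\circ\phi)_i\defeq\psi_i\circ\phi[l_i]$.
By the same equations, composition is associative and unital, and it is preserved by $\phi\mapsto\phi[k]$ and $\phi\mapsto\phi_X$, as are identities.

\begin{theorem}
\label{thm:finite}
Let $\phi:\Tr(S,T)$.
If $\phi_{\fin k}$ is an equivalence for every arity $k$ occurring in $S$ or $T$, then $\phi_X$ is an equivalence for every type $X$.
\end{theorem}
\begin{proof}
The hypothesis says that $\phi[k]$ is an equivalence for these $k$.
We claim that
\[ (-)\circ\phi:\Tr(T,R)\to\Tr(S,R) \]
is an equivalence for every signature $R$ whose arities occur in $S$ or $T$.
We use induction on the fields of $R$; the case of no fields is trivial.
Let the last field have arity $l$ and type $Q$, and fix a translation $\psi$ from $T$ to the preceding fields.
Over $\psi$, our map is
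\[ \prod_{\delta:T[l]}Q(\psi[l]\delta)\longrightarrow\prod_{\gamma:S[l]}Q\bigl(\psi[l](\phi[l]\gamma)\bigr). \]
This is precomposition with the equivalence $\phi[l]$.
A fiberwise equivalence over an equivalence is an equivalence, so the claim follows.

Taking $R$ to be $S$, we find $\psi:\Tr(T,S)$ with $\psi\circ\phi=\id$.
Then $(\phi\circ\psi)\circ\phi=\id\circ\phi$.
Taking $R$ to be $T$, we conclude that $\phi\circ\psi=\id$.
Hence $\psi_X$ is inverse to $\phi_X$ for every $X$.
\end{proof}

We apply this theorem to signatures that describe extensions of a given structure.

\begin{defi}
Let $s:S(X)$.
The \fat{extension signature} $S/s$ has a field $s_i^D$ of arity $|D|$ for each field $s_i$ and each nonempty $D\subseteq[k_i]$.
Its arguments fill the positions in $D$.
Its type is the product of $P_i$ over all ways to fill the other positions with elements of $X$.
Within $P_i$, a variable $s_j(u)$ is read as a value of $s$ if $u^{-1}(D)$ is empty, and as a value of $s_j^{u^{-1}(D)}$ otherwise.
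\end{defi}

Here $X$ and $s$ are parameters, so quantification over $X$ is allowed.
A dependent function of $k$ arguments in $X+Y$ amounts to $2^k$ functions with arguments in $X$ or in $Y$.
By induction on the fields, evaluation on constructors is therefore an equivalence
\[ S(X+Y)\simeq\sum_{s:S(X)}(S/s)(Y), \]
which we use tacitly.
For $t:(S/s)(Y)$, the fields with $D=[k_i]$ form the structure $\inr^*t:S(Y)$.
The operation $\inr^*$ commutes judgmentally with restriction in $Y$.
For $f:Y\to X$, we write $\dup sf:(S/s)(Y)$ for $[\id,f]^*s$.
In this extension, each new point $y$ is a copy of $fy$.

Suppose now that the first field of $S$ is unary, with a fixed type $Z$.
We call this field the \emph{label}.
For $w:X\to Z$, we write $S_w$ for the type of $S$-structures on $X$ with label $w$.

\begin{theorem}[Choice elimination]
\label{thm:invariance}
Let $w:X\to Z$.
Suppose that $\inl^*:S_{[w,z]}\to S_w$ is an equivalence for every numeral $k$ and every $z:\fin k\to Z$.
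Then $w^*:S_{\id_Z}\to S_w$ is an equivalence.
\end{theorem}
\begin{proof}
For $s:S_w$ and $z:Y\to Z$, let $\Ext(s,z)$ be the type of $(S/s)$-structures on $Y$ with label $z$.
It is equivalent to the fiber of $\inl^*:S_{[w,z]}\to S_w$ over $s$.
It is also equivalent to the fiber over $z$ of the map $(S/s)(Y)\to(Y\to Z)$ that returns the label.
The latter map comes from a translation into the signature with a single unary field of type $Z$.
By hypothesis it is an equivalence for each $Y=\fin k$.
So by Theorem~\ref{thm:finite}, $\Ext(s,z)$ is contractible for all $Y$ and $z$.

Let $c(s)$ be the center of $\Ext(s,\id_Z)$, and put $g(s)\defeq\inr^*c(s)$.
For $t:S_{\id_Z}$, the structure $[w,\id]^*t$ lies in $\Ext(w^*t,\id_Z)$, so it equals $c(w^*t)$.
Applying $\inr^*$ gives $t=g(w^*t)$.
For $s:S_w$, both $w^*c(s)$ and $\dup s{\id}$ lie in $\Ext(s,w)$, so they are equal.
Applying $\inr^*$ gives $w^*g(s)=s$.
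\end{proof}

\section{Completion of Finitary Structures}
\label{sec:completion}

To speak of univalence for a finitary structure, we need a notion of equivalence between its points.
We require this notion to be finitary as well.

\begin{defi}
A \fat{notion of equivalence} for $S$ consists of a type $\Eq$ in context $S[2]$ and a term $r$ in context $S[1]$ whose type is the restriction of $\Eq$ to the diagonal.
For $s:S(X)$, these give types $\Eq_s(x,y)$ and elements $r_s(x):\Eq_s(x,x)$.
We call $s$ \fat{univalent} if $\sum_{y:X}\Eq_s(x,y)$ is contractible for every $x:X$.
\end{defi}

Equivalently, $s$ is univalent if the maps $(x=y)\to\Eq_s(x,y)$ induced by $r$ are equivalences.
Note that $\Eq_{f^*s}(x,y)\equiv\Eq_s(fx,fy)$.
We write $\ast$ for the new point of $X+\fin1$.

\begin{defi}
A signature with a notion of equivalence has the \fat{duplication property} if the following holds.
Given a type $X$, a point $a:X$, a structure $t:S(X+\fin1)$, and $e:\Eq_t(a,\ast)$, one can construct $s:S(X)$ and an identification
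\[ (t,e)=(\dup sa,\,r_s(a))\qquad\text{in}\qquad\sum_{t:S(X+\fin1)}\Eq_t(a,\ast). \]
\end{defi}

In words, a point that is equivalent to $a$ is a copy of $a$.
No coherence is required of this identification, and we do not even prescribe its restriction to $X$.

\begin{theorem}
\label{thm:completion}
For a finitary signature $S$ with a notion of equivalence, the following are logically equivalent.
\begin{enumerate}
\item $S$ has the duplication property.
\item For every $s:S(X)$, one can construct a type $\hat X$, a univalent structure $\hat s:S(\hat X)$, a surjection $\eta:X\to\hat X$, and an identification $s=\eta^*\hat s$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (2), and let $a$, $t$, and $e$ be given.
By path induction, we may assume that $t$ is $[f,b]^*\hat t$ for a univalent structure $\hat t$, a function $f$ on $X$, and a point $b$.
The pair $(b,e)$ lies in the contractible type $\sum_b\Eq_{\hat t}(fa,b)$, so we may assume that it is $(fa,r)$.
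Then $t$ is $\dup{(f^*\hat t)}a$ and $e$ is $r$, which proves (1).

Now assume (1).
We take $\hat X$ to be the type of ways to adjoin one point that is merely equivalent to an old one.

\emph{Step 1: extensions with chosen equivalences are unique.}
Fix $a:X$.
The map $s\mapsto(\dup sa,r_s(a))$ has a section by (1), and it has the retraction $(t,e)\mapsto\inl^*t$.
So it is an equivalence, and so is this retraction.
Passing to fibers, we see that $\sum_{t:(S/s)(\fin1)}\Eq_t(a,\ast)$ is contractible for each $s$.
More generally, for $a_1,\dots,a_k:X$,
\begin{equation}
\label{eq:contr}
\sum_{t:(S/s)(\fin k)}\ \prod_{i:\fin k}\Eq_t(a_i,i)\quad\text{is contractible.}
\end{equation}
Indeed, forgetting the last point maps this type to the corresponding type for $k-1$.
The fibers of that map are contractible, by the one-point case applied to $X+\fin{k-1}$.

\emph{Step 2: the type $\hat X$.}
Fix $s:S(X)$.
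Let $E$ be the signature $S/s$ with one additional unary field, which asserts of a new point $y$ that $\|\sum_{a:X}\Eq_t(a,y)\|$.
Put $\hat X\defeq E[1]$, which we identify with $E(\fin1)$.
Let $\eta(a)$ be $\dup sa$, with the additional field witnessed by $r_s(a)$.

In the presence of chosen equivalences, the additional field is contractible.
Hence \eqref{eq:contr} remains true with $E$ in place of $S/s$.
The case $k=1$ gives equivalences
\begin{equation}
\label{eq:paths}
(\eta a=z)\simeq\Eq_z(a,\ast)\qquad\text{for }a:X\text{ and }z:\hat X.
\end{equation}
The additional field of $z$ thus shows that $\eta$ is surjective.

\emph{Step 3: $\hat X$ classifies extensions.}
Define
\[ \chi_Y:E(Y)\to(Y\to\hat X),\qquad\chi_Y(t)(y)\defeq t|y. \]
This comes from a translation into the signature with a single unary field of type $\hat X$.
Consider the fiber of $\chi_{\fin k}$ over $(z_1,\dots,z_k)$.
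Contractibility is a proposition and $\eta$ is surjective, so to prove this fiber contractible we may assume $z_i=\eta a_i$ for each of the finitely many $i$.
By \eqref{eq:paths}, the fiber is then equivalent to $\sum_{t:E(\fin k)}\prod_i\Eq_t(a_i,i)$, which is contractible.
By Theorem~\ref{thm:finite}, $\chi_Y$ is an equivalence for every $Y$.

Let $u:E(\hat X)$ satisfy $\chi(u)=\id$, and define $\hat s\defeq\inr^*u$.
For any $t:E(Y)$, the structures $t$ and $\chi(t)^*u$ have the same image under $\chi$, so they are equal.
Therefore
\begin{equation}
\label{eq:classify}
\inr^*t=\chi(t)^*\hat s.
\end{equation}
Take $t$ to be $\dup s{\id}:E(X)$.
Then $\inr^*t=s$ and $\chi(t)=\eta$, so $s=\eta^*\hat s$.

\emph{Step 4: univalence.}
Let $a:X$ and $z:\hat X$.
Restrict $z$ along the map $X+\fin2\to X+\fin1$ that fixes $X$ and sends the two new points to $a$ and $\ast$.
This gives $t:E(\fin2)$ with $\chi(t)=(\eta a,z)$.
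Applying $\Eq$ to \eqref{eq:classify} yields
\[ \Eq_z(a,\ast)\simeq\Eq_{\hat s}(\eta a,z). \]
By \eqref{eq:paths}, the type $\sum_z\Eq_{\hat s}(\eta a,z)$ is therefore contractible.
Since $\eta$ is surjective, $\hat s$ is univalent.
\end{proof}

\section{The Rezk Completion of a Bicategory}
\label{sec:rezk}

We complete the hom-categories first and the objects second.
The first step proves the conjecture on local completions in \cite[Section~5]{AFMVW}.

\begin{problem}
\label{prob:local}
Given a bicategory $\B$, to construct a locally univalent bicategory $\LL$ with the same objects, and a weak equivalence $q:\B\to\LL$ that is the identity on objects.
\end{problem}

\begin{construction}{prob:local}
\label{con:local}
Let $q:\B(a,b)\to\LL(a,b)$ be the Rezk completion of each hom-category.
Finite products of these functors are weak equivalences, so Proposition~\ref{prop:aks}(2) applies to them.
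It gives composition functors $\odot:\LL(a,b)\times\LL(b,c)\to\LL(a,c)$ together with natural isomorphisms
\[ \kappa:qf\odot qg\Rightarrow q(f\cdot g). \]
The identity 1-cells of $\LL$ are $q(\id)$.
By iterating $\kappa$, any bracketed composite of $qf_1,\dots,qf_m$ is naturally isomorphic to the image under $q$ of the same bracketed composite of $f_1,\dots,f_m$.
We call these isomorphisms \emph{comparisons}.

Precomposition with products of $q$ is fully faithful.
Hence there is a unique natural isomorphism $\alpha^{\LL}$ whose component at $(qf,qg,qh)$ corresponds to $q(\alpha(f,g,h))$ under the comparisons.
The unitors of $\LL$ are defined in the same way.

The pentagon law is an equation between natural transformations, so it suffices to check it at tuples $(qf,qg,qh,qi)$.
There, the comparisons identify each edge of the pentagon with the image under $q$ of the corresponding edge in $\B$.
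For the two whiskered edges this uses naturality of $\kappa$, and for the other three it uses naturality of $\alpha^{\LL}$.
So the pentagon commutes.
The triangle law follows in the same way, by checking it at pairs $(qf,qg)$.

Finally, the equations defining the associator and unitors of $\LL$ are exactly the laws making $q$ a pseudofunctor, with $q_c\defeq\kappa$ and $q_i$ the identity.
It is a weak equivalence by construction.
\end{construction}

For the second step, we equip the signature $\Bicat$ with $\Eq\defeq\AdjEquiv$, and we let $r$ be the identity adjoint equivalence.
This is a notion of equivalence, because $\AdjEquiv(x,y)$ mentions no objects other than $x$ and $y$.
The univalent structures are precisely the univalent bicategories.
To verify the duplication property, we describe identifications of structures.

\begin{lemma}
\label{lem:sip}
Let $\B,\B':\Bicat(X)$.
Consider the type of pseudofunctors $\B\to\B'$ that are the identity on objects and adjoint equivalences on hom-categories.
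The canonical map from $\B=\B'$ to this type is an equivalence.
\end{lemma}
\begin{proof}
Fix $\B$.
It suffices to show that the type of pairs $(\B',F)$ is contractible.
By Proposition~\ref{prop:aks}(3), the hom-categories of $\B'$ together with the action of $F$ on them form a contractible type.
So we may assume that $F$ acts by identity functors.
The composition functors of $\B'$ together with $F_c$ then form a contractible type, since the relevant functor categories are univalent.
The identity 1-cells of $\B'$ together with $F_i$ form a contractible type, by local univalence.
So we may also assume that $F_c$ and $F_i$ are identities.
The three laws for $F$ now say that the associator and unitors of $\B'$ equal those of $\B$, so these contract as well.
What remains are the triangle and pentagon laws, which are true propositions.
\end{proof}

\begin{proposition}
\label{prop:bicatdup}
The signature $\Bicat$ has the duplication property.
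\end{proposition}
\begin{proof}
Let $\B:\Bicat(X+\fin1)$, and let $e:a\to\ast$ be an adjoint equivalence.
Let $u:X+\fin1\to X+\fin1$ fix $X$ and send $\ast$ to $a$, so that $u^*\B$ is $\dup{(\inl^*\B)}a$.
Apply Lemma~\ref{lem:conj} with $v\defeq\id$, with $e_x$ the identity for $x:X$, and with $e_\ast\defeq e$.
By Lemma~\ref{lem:sip}, the resulting pseudofunctor $K$ comes from an identification $\B=u^*\B$.
Transport along this identification sends the 1-cell $e$ to $Ke\equiv(\id\cdot e)\cdot e^{-1}$.
This is isomorphic, and hence equal, to the identity of $a$.
The adjoint equivalence structures agree by Proposition~\ref{prop:afmvw}(1).
\end{proof}

Theorem~\ref{thm:completion} thus contains the completion theorem of \cite{AFMVW}, which was proved there using the Yoneda embedding.
Combining the two steps removes the assumption of local univalence.

\begin{problem}
\label{prob:rezk}
Given any bicategory $\B$, to construct a Rezk completion $\eta_\B:\B\to\RC(\B)$.
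\end{problem}

\begin{construction}{prob:rezk}
\label{con:rezk}
Take $q:\B\to\LL$ from Construction~\ref{con:local}.
By Proposition~\ref{prop:bicatdup} and Theorem~\ref{thm:completion}, there are a univalent bicategory $\RC(\B)$ and a surjection $\eta$ with $\LL=\eta^*\RC(\B)$.
The pseudofunctor $J_\eta$ is a weak equivalence, and we put $\eta_\B\defeq q\cdot J_\eta$.
\end{construction}

As it stands, the construction raises the universe level.
This can be avoided by using Rijke's join construction.

\begin{proposition}
\label{prop:size}
Let $\UU$ contain the natural numbers and be closed under graph quotients.
If the objects, 1-cells, and 2-cells of $\B$ form types in $\UU$, then $\B$ has a Rezk completion for which the same holds.
\end{proposition}
\begin{proof}
Rijke \cite{Rijke} proves the following: if $X:\UU$ surjects onto a type whose identity types are equivalent to types in $\UU$, then that type is itself equivalent to one in $\UU$.
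He deduces that categories in $\UU$ have Rezk completions in $\UU$ \cite[Corollary~5.2]{Rijke}.
So we can take the hom-categories of $\LL$, and hence those of $\RC(\B)$, to lie in $\UU$.
The identity types of $\RC(\B)_0$ are then equivalent to types of adjoint equivalences, which lie in $\UU$.
Since $\eta$ is surjective, $\RC(\B)_0$ is equivalent to a type in $\UU$, and we restrict along this equivalence.
\end{proof}

\section{The Universal Property}
\label{sec:ump}

Throughout this section, $\CC$ is a univalent bicategory unless stated otherwise.
We first treat two special kinds of weak equivalence: those that change only the hom-categories, and those for which the classical choices have been supplied.

\begin{lemma}
\label{lem:local}
Let $V:\A\to\B$ be a weak equivalence that is the identity on objects.
Then $V^*:\pseudo(\B,\CC)\to\pseudo(\A,\CC)$ is a levelwise equivalence.
\end{lemma}
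\begin{proof}
We compare the two sides component by component, using Proposition~\ref{prop:aks}(2) for the hom-functors of $V$ and their products.

The map $G\mapsto V\cdot G$ leaves the action on objects unchanged, and it is an equivalence on the types of hom-functors.
Fix these data.
The compositor of $V\cdot G$ is $G_c(Vf,Vg)\vcomp G(V_c)$, and its identitor is $G_i\vcomp G(V_i)$.
These assignments are bijections, because precomposition is fully faithful and $V_c$ and $V_i$ are invertible.

The laws are propositions, so it remains to show that they hold for $G$ if they hold for $V\cdot G$.
Use naturality of $G_c$ and the associativity law for $V$ to rewrite the associativity law for $V\cdot G$ at $(f,g,h)$.
Its two sides become those of the law for $G$ at $(Vf,Vg,Vh)$, each followed by the invertible 2-cell
\[ G\bigl((V_c(f,g)\wrr Vh)\vcomp V_c(f\cdot g,h)\bigr). \]
So the law for $G$ holds at all triples $(Vf,Vg,Vh)$.
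It is an equation between natural transformations, and hence it holds everywhere.
Similarly, naturality of $G_c$ and the unit laws for $V$ turn the unit laws for $V\cdot G$ at $f$ into those for $G$ at $Vf$.
Thus $V^*$ is an equivalence on objects.

For a pseudotransformation $\tau$, the map $V^*$ keeps the components $\tau_a$ and restricts the natural isomorphisms $\tau(-)$ along $V$.
This restriction is a bijection.
By naturality of $\tau(-)$ at $V_i$, the unit laws for $V^*\tau$ and $\tau$ are equivalent.
By naturality at $V_c$, the composition law for $V^*\tau$ at $(f,g)$ is equivalent to that for $\tau$ at $(Vf,Vg)$, and these instances again suffice.

For a modification, $V^*$ keeps the components.
Its law is an equation between natural transformations, so it can be checked on 1-cells $Vf$.
\end{proof}

\begin{lemma}
\label{lem:split}
Let $w:X\to\B_0$.
Suppose we are given $p:\B_0\to X$ and adjoint equivalences $e_b:w(pb)\to b$.
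Then $J_w^*:\pseudo(\B,\CC)\to\pseudo(w^*\B,\CC)$ is a levelwise equivalence.
\end{lemma}
\begin{proof}
First let $M$ be a pseudofunctor from any bicategory to itself.
Suppose that $d:M\Rightarrow\id$ is a pseudotransformation whose components are adjoint equivalences.
We claim that $M^*$ is a levelwise equivalence.

For each pseudofunctor $G$ into $\CC$, applying $G$ to $d$ gives an adjoint equivalence $Gd:M\cdot G\Rightarrow G$.
By Proposition~\ref{prop:afmvw}(2), the action of $M^*$ on objects is therefore homotopic to the identity.
For $\tau:G\Rightarrow H$, the 2-cells $\tau(d_b)$ form an invertible modification
\[ M^*\tau\cdot Hd\;\cong\;Gd\cdot\tau. \]
Its law follows from the composition law for $\tau$ and naturality of $\tau(-)$ at $d(f)$.
It is natural in $\tau$, by the law of a modification at $d_b$.
Composition with $Hd$ and with $Gd$ are equivalences, so $M^*$ is an equivalence on hom-categories.
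These categories are univalent, and the claim follows.

Now apply Lemma~\ref{lem:conj} with $u\defeq w\circ p$ and $v\defeq\id$, and put $R\defeq K\cdot J_p:\B\to w^*\B$.
We obtain $e:R\cdot J_w\Rightarrow\id$.
The components $e_{wx}$, with the same 2-cells, form a pseudotransformation $J_w\cdot R\Rightarrow\id$.
By the claim, both composites of $J_w^*$ and $R^*$ are levelwise equivalences.
Lemma~\ref{lem:closure}(2) completes the proof.
\end{proof}

Theorem~\ref{thm:invariance} now removes the need for $p$ and $e$.

\begin{theorem}[Universal property]
\label{thm:ump}
Let $W:\A\to\B$ be a weak equivalence between arbitrary bicategories, and let $\CC$ be univalent.
Then
\[ W^*:\pseudo(\B,\CC)\to\pseudo(\A,\CC) \]
is a levelwise equivalence.
\end{theorem}
\begin{proof}
Let $w:X\to\B_0$ be the action of $W$ on objects.
Then $W=V\cdot J_w$, where $V:\A\to w^*\B$ is a weak equivalence that is the identity on objects.
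By Lemma~\ref{lem:local}, it suffices to treat $J_w$.

Let $z:\fin k\to\B_0$, and put $\B'\defeq[w,z]^*\B$.
We claim that restriction
\begin{equation}
\label{eq:finiteext}
\pseudo(\B',\CC)\to\pseudo(w^*\B,\CC)
\end{equation}
is a levelwise equivalence.
This claim is a proposition, so we may choose $x_i:X$ and adjoint equivalences $wx_i\to z_i$ for the finitely many $i$.
Together with the identities on the points of $X$, these are the data required by Lemma~\ref{lem:split} for $\inl:X\to\B'_0$.
This proves the claim.

Next we define three finitary signatures, each starting with a label $\ell(x):\B_0$.
\begin{itemize}
\item The first has objects $G(x):\CC_0$ (arity 1), functors $\B(\ell x,\ell y)\to\CC(Gx,Gy)$ (2), identitors (1), compositors (3), the unit laws (2), and the associativity law (4).
\item The second has parameters $G,H:\B\to\CC$.
Its fields are 1-cells $G(\ell x)\to H(\ell x)$ (1), the natural isomorphisms $\tau(-)$ (2), the unit law (1), and the composition law (3).
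\item The third has further parameters $\tau,\sigma:G\Rightarrow H$.
Its fields are 2-cells $\tau_{\ell x}\Rightarrow\sigma_{\ell x}$ (1) and the law of a modification (2).
\end{itemize}
Structures with label $v$ are, respectively, pseudofunctors $v^*\B\to\CC$, pseudotransformations $J_v^*G\Rightarrow J_v^*H$, and modifications from $J_v^*\tau$ to $J_v^*\sigma$.
For these three signatures, the hypothesis of Theorem~\ref{thm:invariance} holds because \eqref{eq:finiteext} is an equivalence on objects, 1-cells, and 2-cells, respectively.
The three conclusions say that $J_w^*$ is an equivalence on objects, 1-cells, and 2-cells.
\end{proof}

The first item of the next corollary is the second conjecture of \cite[Section~5]{AFMVW}.
It also shows that $W^*$ in Theorem~\ref{thm:ump} is a biequivalence.

\begin{corollary}
\label{cor:biequiv}
Let $\A$ and $\B$ be univalent bicategories.
\begin{enumerate}
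\item Every weak equivalence $W:\A\to\B$ is a levelwise equivalence and extends to a biequivalence.
\item The canonical map from $\A=\B$ to the type of weak equivalences from $\A$ to $\B$ is an equivalence.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorem~\ref{thm:ump} with target $\A$ gives $R:\B\to\A$ with $W\cdot R=\id$.
Then $W\cdot(R\cdot W)=W\cdot\id$, so the theorem with target $\B$ gives $R\cdot W=\id$.
These two identifications induce adjoint equivalences in the bicategories of pseudofunctors.
They supply the pseudotransformations and invertible modifications of a biequivalence.
By Lemma~\ref{lem:closure}(2), $W$ is a levelwise equivalence.

For (2), being a weak equivalence and being a levelwise equivalence are both propositions.
By (1), it thus suffices to show that the type of univalent $\B$ with a levelwise equivalence from $\A$ is contractible.
The univalence axiom contracts $\B_0$ together with the action on objects, and Lemma~\ref{lem:sip} contracts the rest.
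\end{proof}

Neither hypothesis of Theorem~\ref{thm:ump} can be weakened.
Write $W\perp\CC$ if $W^*$ is an equivalence on the types of pseudofunctors into $\CC$.
In the next statement, we work in a universe that contains the completions of the given bicategories.

\begin{corollary}
\label{cor:char}
\leavevmode
\begin{enumerate}
\item An arbitrary bicategory $\CC$ is univalent if and only if $W\perp\CC$ for all weak equivalences $W$.
\item A pseudofunctor $W$ is a weak equivalence if and only if $W\perp\CC$ for all univalent $\CC$.
\item The type of Rezk completions of a bicategory is contractible.
\end{enumerate}
\end{corollary}
\begin{proof}
The forward directions of (1) and (2) are Theorem~\ref{thm:ump}.

If $\eta_\CC\perp\CC$, then there is $R$ with $\eta_\CC\cdot R=\id$.
Since $\eta_\CC\perp\RC(\CC)$, we also have $R\cdot\eta_\CC=\id$.
So $\eta_\CC$ is a levelwise equivalence, and $\CC$ is univalent by Lemma~\ref{lem:closure}(3).

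Next, let $F:\A\to\mathsf D$ have a univalent codomain and satisfy $F\perp\CC$ for all univalent $\CC$.
Then $F$ and $\eta_\A$ factor through each other, and by uniqueness the two factorizations are mutually inverse.
Thus $F=\eta_\A\cdot H$ for a levelwise equivalence $H$.
In particular, $F$ is a weak equivalence.

For (2), apply this to $F\defeq W\cdot\eta_\B$, where $W:\A\to\B$, and use Lemma~\ref{lem:closure}(1).
For (3), apply it to any Rezk completion $F$.
By Corollary~\ref{cor:biequiv}(2), $H$ comes from an identification, and hence $(\mathsf D,F)=(\RC(\A),\eta_\A)$.
\end{proof}

\section{Beyond Bicategories}
\label{sec:beyond}

In this section we apply Theorem~\ref{thm:completion} in arbitrary finite dimension.
We then show that Corollary~\ref{cor:biequiv} is not an instance of a general fact about univalent structures.

\subsection{Semi-Segal Types}

Fix a numeral $n\geq0$ and a universe $\UU$.
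Following Capriotti and Kraus \cite{CK}, we present $(n,1)$-categories by semisimplicial types restricted to dimension $n+2$.

\begin{defi}
A \fat{semi-Segal $n$-type} $A$ on a type $X$ of vertices consists of $\UU$-valued families $A_1,\dots,A_{n+2}$, where $A_m$ is indexed by the boundaries of $m$-simplices, such that
\begin{itemize}
\item each $A_1(x,y)$ is an $(n-1)$-type;
\item each inner horn of dimension at most $n+2$ has a contractible type of fillers, where a filler consists of the missing face and the interior.
\end{itemize}
Filling 2-dimensional inner horns defines a composition $f\cdot g$ of edges.
An edge $e$ is \fat{neutral} if all the maps $e\cdot(-)$ and $(-)\cdot e$ are equivalences.
We call $A$ \fat{unital} if every vertex merely has a neutral edge to itself.
We call $A$ \fat{complete} if, for every vertex $x$, the type of neutral edges starting at $x$ is contractible.
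\end{defi}

For an inner horn $h$ whose filler has the face $f_0$, we have $A_m(h,f)\simeq(f_0=f)$.
Hence $A_m$ consists of $(n-m)$-types, and $A_{n+2}$ consists of contractible types.
We extend $A$ by letting $A_{n+3}$ be the unit type.
Inner horns of dimension $n+3$ then have contractible types of fillers too.

Composition is associative, by filling 3-dimensional inner horns.
Moreover, restricting a simplex to its spine of consecutive edges is an equivalence, because a simplex is built from its spine by attaching inner horns.
The next lemma is a semisimplicial form of Joyal's theorem on outer horns \cite{Joyal}; see also \cite{CK}.

\begin{lemma}
\label{lem:outer}
Let $2\leq m\leq n+3$.
A horn $\Lambda^m_0$ whose edge $\{0,1\}$ is neutral has a contractible type of fillers.
So does a horn $\Lambda^m_m$ whose edge $\{m-1,m\}$ is neutral.
\end{lemma}
\begin{proof}
We prove the first statement by induction on $m$; the second is dual.
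We consider only diagrams that send $\{0,1\}$ to a fixed neutral edge $e$.
Let $\Theta\subseteq\Delta^m$ be the union of $\{0,1\}$ and the face omitting the vertex $1$.
In terms of spines, restriction from $\Delta^m$ to $\Theta$ is
\[ (e,f_2,f_3,\dots,f_m)\mapsto(e,\,e\cdot f_2,\,f_3,\dots,f_m), \]
so it is an equivalence.

The simplices outside $\Theta$ come in pairs $\{1\}\cup D$ and $\{0,1\}\cup D$, for nonempty $D\subseteq\{2,\dots,m\}$.
If we attach these pairs in order of increasing $|D|$, then each one fills a horn $\Lambda^{|D|+1}_0$ with first edge $e$.
Attaching all but the last pair produces $\Lambda^m_0$.
By induction, restriction from $\Lambda^m_0$ to $\Theta$ is an equivalence.
Hence so is restriction from $\Delta^m$ to $\Lambda^m_0$.
\end{proof}

To make unitality finitary, we use the description of identities as idempotent equivalences, which we take from \cite{Harpaz,KrausModels}.

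\begin{lemma}
\label{lem:units}
If $A$ is unital, then for each vertex $x$ the type of neutral edges $r:A_1(x,x)$ equipped with a path $r\cdot r=r$ is contractible.
Its center is a two-sided unit.
\end{lemma}
\begin{proof}
To prove contractibility, we may pick a neutral edge $e:A_1(x,x)$.
Let $u$ satisfy $u\cdot e=e$.
Cancelling $e$ shows that $f\cdot u=f$ for every edge $f$ into $x$.
Every edge $g$ out of $x$ has the form $e\cdot g'$, so $u\cdot g=g$.
Thus $u$ is a unit, and in particular it is neutral.
For neutral $r$ we have
\[ (r\cdot r=r)\simeq(r\cdot r=r\cdot u)\simeq(r=u). \]
Since neutrality is a proposition, the type in question is contractible.
Any idempotent neutral edge is a unit, by cancellation.
\end{proof}

\begin{theorem}
\label{thm:segal}
For every unital semi-Segal $n$-type $A$ on $X$, one can construct a complete, unital semi-Segal $n$-type $\hat A$ on a type $\hat X$, a surjection $\eta:X\to\hat X$, and an identification $A=\eta^*\hat A$.
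\end{theorem}
\begin{proof}
The family $A_m$ and the $m$-dimensional horn conditions are fields of arity $m+1$, and the truncation condition has arity 2.
Add fields for an edge $r(x)$ and its idempotence (arity 1), and for its neutrality (arity 2).
By Lemma~\ref{lem:units}, these additional fields together form a proposition equivalent to unitality.
Let $\Eq(x,y)$ be the type of edges that merely have a two-sided inverse with respect to $r$.
These are exactly the neutral edges, so univalence means completeness.
By Theorem~\ref{thm:completion}, it remains to prove the duplication property.

Let $A$ be a structure on $X+\fin1$, and let $e:A_1(a,\ast)$ be neutral.
Let $u$ fix $X$ and send $\ast$ to $a$.
Define neutral edges $e_y:A_1(uy,y)$ by $e_x\defeq r(x)$ for $x:X$, and $e_\ast\defeq e$.
We compare $A$ with $u^*A$ by means of the usual decomposition of a prism.

Let $\Pi^m$ be the semisimplicial set of strictly increasing chains in $\{0,\dots,m\}\times\{0,1\}$.
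Define a semisimplicial type $P$ on $X+\fin1$, in dimensions $1\leq m\leq n+2$, as follows.
An $m$-simplex with vertices $y_0,\dots,y_m$ is a diagram of shape $\Pi^m$ in $A$ that sends each edge from $(i,0)$ to $(i,1)$ to $e_{y_i}$.
Its boundary consists of the values on the chains that omit some first coordinate.
So the family $P_m$ consists of the values on the remaining chains, which are
\begin{align*}
\tau_j&=\bigl((0,0),\dots,(j-1,0),(j,1),\dots,(m,1)\bigr)&&(0\leq j\leq m+1),\\
\sigma_j&=\bigl((0,0),\dots,(j,0),(j,1),\dots,(m,1)\bigr)&&(0\leq j\leq m).
\end{align*}
The faces of $\sigma_j$ with indices $j$ and $j+1$ are $\tau_j$ and $\tau_{j+1}$.
Its other faces belong to the boundary.
Projecting to $\tau_0$ and to $\tau_{m+1}$ gives semisimplicial maps $P\to A$ and $P\to u^*A$.

Fix a boundary and a value on $\tau_0$.
For $j=0,\dots,m$ in turn, the pair $(\tau_{j+1},\sigma_j)$ fills a horn $\Lambda^{m+1}_{j+1}$.
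This horn is inner for $j<m$, and for $j=m$ its last edge is $e_{y_m}$.
By Lemma~\ref{lem:outer}, all these types of fillers are contractible.
Hence $P\to A$ is an equivalence over each boundary.

Fix instead a value on $\tau_{m+1}$.
For $j=m,\dots,0$ in turn, the pair $(\tau_j,\sigma_j)$ fills a horn $\Lambda^{m+1}_j$.
This horn is inner for $j>0$, and for $j=0$ its first edge is $e_{y_0}$.
Hence $P\to u^*A$ is also an equivalence over each boundary.

Applying univalence in each dimension in turn, we obtain identifications $A=P=u^*A$ of semisimplicial types.
The remaining fields form a proposition, so $A=u^*A$ as structures.
Transport along this identification sends $g:A_1(y,y')$ to an edge $f$ with $f\cdot e_{y'}=e_y\cdot g$.
For $g\defeq e$ this reads $f\cdot e=r(a)\cdot e$, and so $f=r(a)$.
This proves the duplication property.
\end{proof}

\subsection{A Weak Equivalence That Is Not an Equivalence}

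Ahrens, North, Shulman, and Tsementzis \cite{HSIP,UP} define univalent structures for every FOLDS signature.
Given elements $a$ and $b$ of a sort, one forms two structures by adjoining a copy of $a$ and a copy of $b$, respectively.
An \emph{indiscernibility} is an identification of these two structures that is trivial on the original one.
A structure is univalent if identifications and indiscernibilities agree in every sort.
They prove that equivalences between univalent structures are levelwise equivalences.
They leave open whether this holds for weak equivalences, where preimages merely exist \cite[Section~1.5]{UP}.

\begin{proposition}
\label{prop:counter}
In the simplicial set model \cite{KL}, there is a morphism between univalent structures for a FOLDS signature that is surjective on the sorts of rank $0$ and a fiberwise equivalence on all other sorts, but that is not a levelwise equivalence.
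\end{proposition}
\begin{proof}
Take two sorts $P$ and $Q$ of rank $0$, together with the sorts of a category with equality, all depending on $p:P$ and $q:Q$.
A family $C(p,q)$ of univalent categories gives a structure for this signature.

Such a structure is univalent in the category sorts, by the argument of \cite[Section~2.3]{HSIP} with parameters.
Indeed, the relations are propositions, and indiscernible arrows are equal.
For objects $a$ and $b$ of $C(p,q)$, the Yoneda argument identifies indiscernibilities with families of isomorphisms $\ell_*a\cong\ell_*b$, indexed by $(p',q')$ and $\ell:(p,q)=(p',q')$.
By path induction, these are the isomorphisms $a\cong b$.

Each higher sort depends on exactly one element of $P$.
So the type of indiscernibilities between $p,p':P$ is $\prod_q\bigl(C(p,q)=C(p',q)\bigr)$, and similarly for $Q$.
Hence the structure is univalent exactly when both $p\mapsto C(p,-)$ and $q\mapsto C(-,q)$ are embeddings.

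Let $L\defeq K(\mathbb Z/2,1)$, and let $M$ be the component of the path groupoid of $L$ in the type of univalent categories.
Since $\mathbb Z/2$ is abelian and has no nontrivial automorphisms, $M$ is a $K(\mathbb Z/2,2)$.
Let $\mu\in H^2(M;\mathbb Z/2)$ and $\nu\in H^1(L;\mathbb Z/2)$ be the generators.
Take $P=Q=M\times L$, and let $C:P\times Q\to M$ classify
\[ \mu_1+\mu_2+\nu_1\smile\nu_2. \]
For any $Y$ and any base point, $\pi_i(Y\to M)\cong H^{2-i}(Y;\mathbb Z/2)$.
On homotopy groups, $p\mapsto C(p,-)$ is the slant product with the displayed class.
It sends the generator of $\pi_2(P)$ to $1\in H^0(Q;\mathbb Z/2)$, and the generator of $\pi_1(P)$ to the generator $\nu$ of $H^1(Q;\mathbb Z/2)$.
Since $P$ is connected, this map is an embedding.
By symmetry, the structure is univalent.

Now restrict $C$ in both variables along the inclusion $M\to M\times L$ at a base point of $L$.
The same calculation, with $\pi_1(M)=0$ and $H^1(M;\mathbb Z/2)=0$, shows that the restricted structure is univalent.
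The inclusion is surjective, because $M\times L$ is connected.
It is not an equivalence, because $\pi_1(L)\neq0$.
\end{proof}

Consequently, univalent type theory does not prove that weak equivalences between univalent FOLDS structures are equivalences.
Note that indiscernibility in $P$ quantifies over all of $Q$, so it is not a finitary notion of equivalence in the sense of Section~\ref{sec:completion}.

\section{Conclusions and Open Questions}

We have shown that every bicategory has a unique Rezk completion, and that univalent bicategories and weak equivalences determine each other through the universal property.
For both existence and universality, Theorem~\ref{thm:finite} reduced the problem to adjoining finitely many objects, where the classical technique of conjugation is enough.

Several questions remain.
We have not verified the duplication property for tricategories, or for other structures with non-invertible cells above dimension two.
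By Theorem~\ref{thm:completion}, that property is exactly what is needed to complete their types of objects.
Theorem~\ref{thm:segal} is an existence statement for each fixed $n$.
We have not treated its universal property, nor a version for $(\infty,1)$-categories, which would require signatures with infinitely many fields.
Finally, a mechanization of Section~\ref{sec:finitary} calls for either a two-level type theory or a metaprogram that generates the required instances.

\end{document}
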